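# The Exact Neutron Line Shape of the Interlayer Tunneling Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neutron peak of the interlayer tunneling model has so far been calculated in mean field theory. We obtain the dynamical spin structure factor of the reduced bilayer Hamiltonian exactly, at all temperatures and couplings. The mean field peak does not survive, but a different peak appears in the superconducting state. For a wide band it is a logarithmic divergence, present at $T=0$ precisely when the in-plane pair field is less than $0.765$ times the local pair tunneling amplitude $J$. Its strength vanishes at $T_c$, while its energy never falls below $3J/2$.

---

The magnetic response of a superconductor is usually calculated from independent quasiparticles. For the reduced BCS Hamiltonian nothing is lost by this, because each pair interacts weakly with a macroscopic number of others. The interlayer tunneling model [1] is different. Its tunneling term couples a pair to a single partner in the other layer, with a matrix element that does not decrease with the volume, so a mean field treatment has no small parameter. One must ask which predictions belong to the Hamiltonian and which to the approximation.

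We answer this question for the 41 meV peak of YBCO [2]. This peak is found near ${\bf Q}=(\pi,\pi)$, and at optimal doping it fades on warming to $T_c$ with hardly any shift in energy. Yin, Chakravarty and Anderson [3] showed that the mean field theory of the model produces a peak without final state interactions. They noted that their peak softens more than the measured one. Indeed, its energy is twice the mean field gap, which closes at $T_c$.

Other explanations invoke a spin exciton in the random phase approximation [4], a particle-particle resonance [5], or a logarithmic peak inherited from a saddle point of the band [6]. Within the tunneling model, exact treatments of the momentum diagonal term go back to Refs. [7,8]. The closest to ours is that of Sarker and Anderson [9]. They diagonalized each momentum block, assuming equal pair fields in the two layers, and found a spin gap and superconductivity induced by the in-plane attraction. Miao and Ding [10] recently found back-bending quasiparticle branches in a related single-layer model. The absence of vertex corrections is familiar from normal states of Hatsugai-Kohmoto models [11]. To our knowledge, the exact dynamical spin response of the superconducting bilayer has not been obtained before.

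The mechanism we find is kinematic and needs no saddle point in the band. The exact quasiparticle energy is a double well as a function of the band energy, and a neutron can create one quasiparticle at the bottom of a well and the other at the top of the barrier.

The reduced Hamiltonian of Refs. [1,3] is, up to a constant,

$$
H=\sum_{{\bf k},i}\xi_{\bf k}(n_{{\bf k}i}-1)-\sum_{\bf k}J_{\bf k}\,(b^\dagger_{{\bf k}1}b_{{\bf k}2}+{\rm h.c.})-\frac VN\sum_{{\bf k},{\bf k}',i}g_{\bf k}g_{{\bf k}'}\,b^\dagger_{{\bf k}i}b_{{\bf k}'i}.\tag{1}
$$

Here $i=1,2$ labels the layers, $N$ is the number of momenta, $b_{{\bf k}i}=c_{-{\bf k}\downarrow i}c_{{\bf k}\uparrow i}$, and $n_{{\bf k}i}=n_{{\bf k}\uparrow i}+n_{-{\bf k}\downarrow i}$. As in Ref. [3],

$$
\xi_{\bf k}=-2t(\cos k_x+\cos k_y)+4t'\cos k_x\cos k_y-\mu,
$$

$g_{\bf k}=\frac12(\cos k_x-\cos k_y)$ and $J_{\bf k}=T_Jg_{\bf k}^4$. We take $0<T_J<t$ and $-4t'<\mu<0$. The limit $N\to\infty$ is taken first, and $T=0$ means $T\to0$ afterwards. We state the results and then derive them.

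Only the $V$ term may be decoupled. This leaves at each ${\bf k}$ a block of sixteen states, with Hamiltonian

$$
h=\sum_i\left[\xi(n_i-1)-D_ib_i^\dagger-D_i^*b_i\right]-J(b_1^\dagger b_2+{\rm h.c.}),\qquad D_i=g_{\bf k}\Delta_i .\tag{2}
$$

We shall prove that $\Delta_1=\Delta_2=\Delta$, which can be chosen nonnegative. Write $D=|g_{\bf k}|\Delta$ and $E=\sqrt{\xi^2+D^2}$. The block energies [9] are $0$ and $\pm E$, each fourfold, $+J$, and $-w_j$, where the three $w_j$ solve

$$
(w-J)(w^2-4\xi^2)=4D^2w.\tag{3}
$$

From now on $w$ is the largest root. The ground state energy is $-w$, and the two quasiparticle branches are $\epsilon_\pm=w\pm E$. With $Z={\rm Tr}\,e^{-\beta h}$, the exact gap equation is

$$
\frac2V=T\int_{\bf k}g_{\bf k}^2\,\frac{\partial\ln Z}{\partial D^2},\qquad \int_{\bf k}\equiv\int\frac{d^2k}{(2\pi)^2},\tag{4}
$$

and $\Delta=0$ when it has no solution. For $V>0$, $\Delta(T)$ is unique and continuous. It is positive at low temperature and zero at high temperature. By $T_c$ we mean a temperature at which it falls to zero.

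Let $S_i$ be the Fourier component at ${\bf Q}$ of $S^z$ in layer $i$, and let ${\cal L}=[H,\cdot\,]$. The structure factor is ${\cal S}_{ij}(\omega)=N^{-1}\langle S_i^\dagger\,\delta(\omega-{\cal L})S_j\rangle$, and ${\rm Im}\,\chi=\pi(1-e^{-\beta\omega}){\cal S}$. As $N\to\infty$ it converges weakly to

$$
{\cal S}_{ij}=\frac{\delta_{ij}}4\int_{\bf k}\sum_{mnm'n'}p_mp_{m'}\Big|\sum_{\alpha}\langle n|\psi_{{\bf k}\alpha}|m\rangle\langle n'|\psi^\dagger_{{\bf k+Q},\alpha}|m'\rangle\Big|^2\delta(\omega-e_n+e_m-e_{n'}+e_{m'}).\tag{5}
$$

Here $\psi_{\bf k}=(c_{{\bf k}\uparrow1},c^\dagger_{-{\bf k}\downarrow1})$. The $e_m$ and $p_m$ are the energies and Gibbs probabilities of the block ${\bf k}$, and primes refer to the block ${\bf k+Q}$.

The line shape is simplest for a wide band: let $t,t',\mu$ grow in proportion at fixed $T_J$, $T$ and $\Delta$. Only the neighborhoods of the eight points with $\xi_{\bf k}=\xi_{\bf k+Q}=0$ then contribute. There $J$ and $D$ are constants, and $x=\xi_{\bf k}$ and $y=\xi_{\bf k+Q}$ serve as coordinates. We write ${\cal S}_{11}=R(\omega)/(\pi^2|{\bf v}_{\bf k}\times{\bf v}_{\bf k+Q}|)$, where ${\bf v}$ is the band velocity. Free electrons at $T=0$ give $R=\omega$. Results (i)–(iii) below refer to this limit, and (iv) does not.

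(i) At $T=0$ and $V\to0$, the theory of Ref. [3] has a flat quasiparticle band at $J/2$ for $|\xi|<J/2$. This puts a term $(\frac14+\frac{\pi^2}{64})J^2\delta(\omega-J)$ into $R$, which the variation of $J_{\bf k}$ broadens into the peak found there. The exact result is

$$
R=\tfrac94(\omega-J)_+-\tfrac32(\omega-2J)_++\tfrac14(\omega-3J)_+ ,\tag{6}
$$

where $(z)_+=\max(z,0)$. It is continuous and nondecreasing, with no peak. At any temperature with $\Delta=0$, one has $(1-e^{-\beta\omega})R\le4\omega$ for $\omega>0$.

(ii) At $T=0$ and $D>0$ there are three regimes. They are separated by

$$
D_*=\frac{\tau J}{2(1-\tau^2)}\approx0.765\,J,\qquad 4\tau^3=1+\tau^2 .\tag{7}
$$

For $D<D_*$, the branch $\epsilon_-(\xi)$ has a local maximum $\epsilon_0=J/2+\sqrt{J^2/4+4D^2}-D$ at $\xi=0$, and two minima $\epsilon_*$ at $\pm\xi_*$. The response begins with a step at $2\epsilon_*$ and steps down at $2\epsilon_0$. Midway between them lies its only divergence,

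$$
R\simeq K\ln\frac{J}{|\omega-\omega_p|},\qquad \omega_p=\epsilon_0+\epsilon_*,\qquad K>0.\tag{8}
$$

At $D=D_*$ the three features merge into a threshold singularity $(\omega-2\epsilon_0)^{-1/2}$. For $D>D_*$ there is no divergence.

(iii) The singular term (8) persists at every temperature at which $0<D(T)<D_*$, and hence always just below $T_c$. Its position depends on temperature only through $D$, and $\omega_p>3J/2$. As $T\to T_c$,

$$
\omega_p=\tfrac32J+(\sqrt2-1)D+O(D^2/J),\qquad K\simeq\frac{2^{1/4}(3+2\sqrt2)}4\,p_0p_*\,D .\tag{9}
$$

Here $p_0$ and $p_*$ are the ground state probabilities of the blocks at $\xi=0$ and $\xi_*$, which have nonzero limits. The peak thus loses all its strength while its energy stays finite. If $D(0)\ll J$, its total fractional softening is only $0.28\,D(0)/J$.

(iv) Take the lattice parameters of Ref. [3]: $t=0.25$ eV, $t'=0.45t$, $\mu=-0.315$ eV and $T_J=75$ meV. For $\Delta=0$ and any $T>0$, ${\cal S}_{11}$ is analytic for $0<\omega<75$ meV. For every sufficiently small $\Delta>0$ it has logarithmic divergences at two energies that tend to 52 and 59 meV as $\Delta\to0$.

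To see where the peak comes from, we need the ground state of a block. It is a superposition of states in which each layer is empty or holds a pair, so its amplitudes form a $2\times2$ matrix $\Psi$. With $\sigma_z=+1$ for an empty layer, the eigenvalue equation is $\{\xi\sigma_z+D\sigma_x,\Psi\}+J\Psi_{01}\sigma_x=w\Psi$. By Eq. (3), its solution is

$$
\Psi=\frac{a+b\sigma_z+D\sigma_x}{\sqrt{2(a^2+b^2+D^2)}},\qquad a=\frac{w-J}2,\quad b=\frac{\xi(w-J)}w .\tag{10}
$$

All four entries are positive.

Adding or removing an electron leaves layer 1 singly occupied, which blocks the tunneling. Layer 2 is left in a real eigenstate $|\mp\rangle$ of $-(\xi\sigma_z+D\sigma_x)$, with energy $\mp E$. Define $(u_s,v_s)^T=\Psi|s\rangle$. The matrix elements of $\psi$ are then $(v_s,u_s)$, and those of $\psi^\dagger$ are $(u_s,-v_s)$. Since $g_{\bf k+Q}=-g_{\bf k}$, the relative sign of $u$ and $v$ is reversed at ${\bf k+Q}$. At $T=0$, Eq. (5) therefore becomes

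$$
R=\frac12\sum_{s,s'=\pm}\int dx\,dy\,\big[u_s(x)v_{s'}(y)+v_s(x)u_{s'}(y)\big]^2\,\delta\big(\omega-\epsilon_s(x)-\epsilon_{s'}(y)\big).\tag{11}
$$

Both $u_-$ and $v_-$ can be taken positive, and $\xi\to-\xi$ interchanges them.

Now use $w$ as the variable. Equation (3) gives

$$
E^2=\frac{w^2}4-\frac c\lambda,\qquad \lambda=w-J>0,\quad c=D^2J.\tag{12}
$$

Hence $w$ is an analytic function of $\xi^2$ with positive derivative, and $\epsilon_+$ has a single nondegenerate minimum, at $\xi=0$. Also $\epsilon_->E>|\xi|$, so the level sets in Eq. (11) are compact. Differentiating Eq. (12) twice,

$$
-4E^3\frac{d^2E}{dw^2}=c\left(\frac{w^2}{\lambda^3}+\frac w{\lambda^2}+\frac1\lambda-\frac{3c}{\lambda^4}\right)>0,
$$

because $c/\lambda<w^2/4$. Thus $\epsilon_-=w-E$ is strictly convex in $w$. Its slope tends to $\frac12$ at large $w$, so its shape is decided by the slope at $\xi=0$. There $w(w-J)=4D^2$, and with $\tau=2D/w$,

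$$
\frac{d\epsilon_-}{dw}\Big|_{\xi=0}=1-\frac{1+\tau^2}{4\tau^3},\qquad \frac DJ=\frac{\tau}{2(1-\tau^2)} .
$$

This slope is negative exactly when $D<D_*$. In that case $\epsilon_-(\xi)$ is a double well with three nondegenerate extrema. At $D=D_*$ it has one quartic minimum, and for $D>D_*$ one quadratic minimum.

The integral (11) can be singular only at critical points of $\epsilon_s(x)+\epsilon_{s'}(y)$. In two dimensions a nondegenerate extremum gives a step, and a saddle gives a logarithm. For $D<D_*$ the $(-,-)$ term has four minima, one maximum, and four saddles, at $(0,\pm\xi_*)$ and $(\pm\xi_*,0)$. Using $\int dX\,dY\,\delta(\nu-\frac12X^2+\frac12Y^2)\simeq2\ln(1/|\nu|)$ near each saddle, we obtain Eq. (8) with

$$
K=\frac{4p_0p_*\,u_-(0)^2\,[u_-(\xi_*)+v_-(\xi_*)]^2}{\sqrt{|\epsilon_-''(0)|\,\epsilon_-''(\xi_*)}},\tag{13}
$$

where $p_0=p_*=1$ at $T=0$.

The only other saddles are those of the two mixed terms, at the origin. There $u_-=v_-$ and $u_+=-v_+$, so the bracket in Eq. (11) vanishes and the contribution is bounded. At $D=D_*$ the $(-,-)$ term scales as $\int dx\,dy\,\delta(\nu-x^4-y^4)\propto\nu^{-1/2}$, while the vanishing bracket again keeps the mixed terms bounded. For $D>D_*$ all critical points are nondegenerate minima. This proves (ii).

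At $T>0$ the same transitions occur, weighted by the ground state probabilities, which gives the factor $p_0p_*$ in Eq. (13). Thermally excited blocks add satellites, but every term of Eq. (5) is nonnegative, so nothing can cancel the divergence.

To bound its position, note first that $\epsilon_0>J-D$. Next, $w>\max(J,2D)$ implies $w-J/2-D>0$, and Eq. (12) gives

$$
\left(w-\tfrac J2-D\right)^2-E^2=\left(\tfrac34\lambda^2-2\lambda D+D^2\right)+J\left(\tfrac\lambda2-D+\tfrac{D^2}\lambda\right)\ge(\sqrt2-1)JD-\tfrac13D^2 .
$$

The right side is positive for $0<D<D_*$. Hence $\epsilon_*>J/2+D$, and $\omega_p>3J/2$.

For small $D$, Eq. (3) has $w=J+O(D^2)$ near $\xi=0$. Near $|\xi|=J/2$ it has $w=J+\eta+\sqrt{\eta^2+2D^2}+O(D^2)$, where $\eta=|\xi|-J/2$. In these two regions, respectively,

$$
\epsilon_-=J-\sqrt{\xi^2+D^2}+O(D^2),\qquad \epsilon_-=\tfrac J2+\sqrt{\eta^2+2D^2}+O(D^2).\tag{14}
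$$

The roots are simple after rescaling, so both expansions are analytic in $D$ and in $\xi/D$ or $\eta/D$. The curvatures are asymptotic to $-1/D$ and $1/(\sqrt2D)$. Equation (10) gives $u_-(0)\to\frac12$, $u_-(\xi_*)\to1/\sqrt2$ and $v_-(\xi_*)\to\frac12$. Inserting these in Eq. (13) completes the proof of (iii).

Equation (14) explains the temperature dependence. The barrier and the wells are level crossings, in the final and initial states respectively. The tunneling fixes their energies, $J$ and $J/2$, and these survive above $T_c$. The order parameter only rounds the crossings, over a range $D$, and this rounding creates the saddle point.

The peak can be both narrow and strong. Take $T=0$, $J=1$ and $D=\frac12$, so that $\epsilon_0=\sqrt5/2$. At $w=\frac74$ one has $\epsilon_-=1.0925$ with slope $-0.0034$, and the slope is positive at $w=1.8$. Convexity then gives $\epsilon_*\approx1.092$. The window $[2\epsilon_*,2\epsilon_0]\approx[2.185,2.236]$ has a relative width of 2.3%.

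For $|\xi|\le0.6$ we have $w<1.9$ and $\epsilon_-\le\epsilon_0$, so the whole square $|x|,|y|\le0.6$ scatters into this window. On this interval $0.309\le a\le0.45$, $|b|<0.285$ and $E<0.782$. Hence

$$
(u_-+v_-)^2\ge\frac{(a+D)^2(1+D/E)}{2(a^2+b^2+D^2)}>1.25 .
$$

The weight contributed by the square is

$$
\Big(\int u_-^2\Big)^2+\Big(\int u_-v_-\Big)^2\ge\frac18\Big[\int(u_-+v_-)^2\Big]^2>0.28 .
$$

This is comparable to the weight $0.40$ of the mean field delta function.

We turn to the normal state. For $D=0$, tunneling splits only the two states with one pair, into levels at $\mp J$. The electron spectral function has poles at $\xi$ and $\xi\pm J$, with weights $1-2\gamma$ and $\gamma$, where

$$
\gamma(\xi)=\frac{\cosh\beta\xi+\cosh\beta J}{4+8\cosh\beta\xi+2\cosh2\beta\xi+2\cosh\beta J}\le\frac12 .
$$

For a wide band the density of states, in units of its free value, is $\rho(\nu)=1-2\gamma(\nu)+\gamma(\nu-J)+\gamma(\nu+J)\le2$. With $f$ the Fermi function, Eq. (5) reduces to

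$$
(1-e^{-\beta\omega})R=\int d\nu\,\rho(\nu)\rho(\nu+\omega)\,[f(\nu)-f(\nu+\omega)]\le4\omega .
$$

At $T=0$, $\rho$ is $0$ for $|\nu|<J/2$, $\frac32$ for $J/2<|\nu|<3J/2$, and $1$ beyond. The convolution is Eq. (6), which proves (i).

On the lattice, the normal state transition energies are $\pm4t(\cos k_x+\cos k_y)+nJ_{\bf k}$ with $n=0,\pm1,\pm2$, and their weights are analytic in ${\bf k}$. The derivatives of these energies with respect to $\cos k_x$ and $\cos k_y$ have modulus at least $4(t-T_J)>0$. Critical points therefore require $\sin k_x=\sin k_y=0$. It follows that ${\cal S}_{11}$ is analytic except at $\omega=0,\pm T_J,\pm2T_J,\pm8t$.

For $\Delta>0$ we use the identity

$$
g_{\bf k}^2=\frac{(x-y)^2}{64t^2}-\frac{x+y+2\mu}{8t'}=0.7-\frac{x+y}{0.9}+\frac{(x-y)^2}4,
$$

where the last form holds for the parameters of (iv), in eV. On the square $|x|,|y|\le0.04$ it gives $0.61<g^2<0.80$ and $|\cos k_{x,y}|<0.94$, so $(x,y)$ are good coordinates. It also gives $|\partial_xJ|,|\partial_yJ|<0.14$. The equations $x=0$, $y=\pm J/2$ thus have one solution each, at which $J=J_\pm\approx34.8$ and $39.1$ meV.

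Near either solution use the coordinates $x$ and $\eta=|y|-J/2$, and put $A=\frac32\partial_xJ$ and $B=\frac32\partial_\eta J$ there. Then $|A|,|B|<\frac32(0.14/0.93)<1$. With $x=DX$ and $\eta=DY$, Eq. (14) gives the $(-,-)$ transition energy as

$$
\tfrac32J_\pm+D\left[AX-\sqrt{X^2+1}+BY+\sqrt{Y^2+2}\right]+O(D^2).
$$

Because $|A|,|B|<1$, the bracket has a nondegenerate saddle. By the implicit function theorem the saddle persists for small $D$, and its matrix element is positive. The resulting divergence lies at

$$
\omega=\tfrac32J_\pm+D\left[\sqrt{2(1-B^2)}-\sqrt{1-A^2}\right]+O(D^2),\tag{15}
$$

which proves (iv).

It remains to justify Eqs. (4) and (5). Regard each pair of blocks $\{{\bf k},{\bf k+Q}\}$ as one site. By an *average* we mean $N^{-1}\sum O_{\bf k}$, where $O_{\bf k}$ is a fermion-even site operator continuous in ${\bf k}$. Examples are $\hat\Delta_i=(V/N)\sum g_{\bf k}b_{{\bf k}i}$.

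We use a theorem of Raggio and Werner [12]. If $H/N$ is a self-adjoint polynomial in finitely many averages, the limiting free energy is the minimum of the free energy over product states. For Eq. (1), completing the square shows that the minimizing states are products of Gibbs states of Eq. (2). They have $\langle\hat\Delta_i\rangle=\Delta_i$, where $(\Delta_1,\Delta_2)$ minimizes

$$
F=\frac{|\Delta_1|^2+|\Delta_2|^2}V-T\int_{\bf k}\ln Z .
$$

We first show that $\Delta_1=\Delta_2$. Let $E_i^2=\xi^2+|D_i|^2$ and $\alpha_\pm=(E_1\pm E_2)^2$. Only the four states with no singly occupied layer feel $J$. On these,

$$
\det(1+zh)=P-J^2z^2(1-4\xi^2z^2)-4J\,{\rm Re}(D_1D_2^*)z^3\equiv P\,(1-G),
$$

with $P=(1-\alpha_+z^2)(1-\alpha_-z^2)$. Expanding the logarithm of the determinant, and writing $[z^n]$ for a Taylor coefficient, we get

$$
Z=16\cosh^2\frac{\beta E_1}2\cosh^2\frac{\beta E_2}2+\sum_{n\ge1}\frac{\beta^n}{(n-1)!}\,[z^n]\sum_{m\ge1}\frac{G^m}m .\tag{16}
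$$

Hold $|D_1|^2+|D_2|^2$ fixed. The first term is largest at $|D_1|=|D_2|$, since $\ln\cosh\sqrt s$ is concave in $s$.

At $D_1=D_2$ the polynomial $P$ becomes $\bar P=1-(\alpha_++\alpha_-)z^2$. Both $1/P$ and $1/\bar P-1/P=\alpha_+\alpha_-z^4/(P\bar P)$ have nonnegative coefficients. They keep this property when multiplied by $1-4\xi^2z^2$, because $\alpha_+\ge4\xi^2$. Every coefficient of $G$ is therefore bounded in modulus by its value at $D_1=D_2$. For $J>0$ the $z^3$ coefficient is strictly smaller unless $D_1=D_2$. Hence every minimizer of $F$ has $\Delta_1=\Delta_2$.

Uniqueness of $|\Delta|$ follows from a Lee-Yang argument. For one layer, with $\delta=\beta/M$, define the polynomial

$$
\Phi(l,r)={\rm Tr}\prod_{j=1}^Me^{-\delta\xi(n-1)}(1+l_jb^\dagger)(1+r_jb)=2+{\rm Tr}\,U .
$$

The two singly occupied states give the 2, and $U$ is a $2\times2$ matrix of unit determinant. Its factors act on the ratio $\zeta$ of the two amplitudes as a positive dilation, as $\zeta\to\zeta+l_j$, and as $1/\zeta\to1/\zeta+r_j$. If all $l_j$ and $r_j$ have positive real part, $U$ maps the closed right half plane, including infinity, into its interior. It then has an attracting fixed point, so its eigenvalues differ in modulus and $\Phi\ne0$.

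By a lemma of Lieb and Sokal [13], an operator $1+\kappa\,\partial_1\partial_2$ with $\kappa\ge0$ takes a polynomial with no zeros in a product of open right half planes to another such polynomial, or to zero. Apply $\prod_j(1+\delta J\partial_{l_j}\partial_{r'_j})(1+\delta J\partial_{r_j}\partial_{l'_j})$ to $\Phi(l,r)\Phi(l',r')$, and set all variables equal to $\delta D$. Each time slice becomes $1-\delta h+O(\delta^2)$, so the result converges locally uniformly to $Z(D)$. By Hurwitz's theorem, $Z\ne0$ for ${\rm Re}\,D>0$.

Since $Z$ is even and entire of exponential type, $Z(D)=Z(0)\prod_n(1+D^2/d_n^2)$ with real $d_n$. Thus $F$ is strictly convex in $|\Delta|^2$. Its minimizer is unique up to a phase, is continuous in $T$, and obeys Eq. (4) when nonzero. At high temperature the right side of Eq. (4) is $O(\beta)$, so $\Delta=0$. At low temperature $\Delta>0$, because the crossing at $|\xi|=J/2$ lowers the ground state energy by an amount of order $\Delta^2\ln(1/\Delta)$ [9,10].

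Now consider the dynamics. In each layer $S_i=\frac12\sum_{\bf k}s_{{\bf k}i}$, with $s_{{\bf k}1}=\sum_\alpha\psi^\dagger_{{\bf k+Q},\alpha}\psi_{{\bf k}\alpha}$ and likewise for layer 2. The Hamiltonian conserves every $n_{{\bf k}\uparrow i}-n_{-{\bf k}\downarrow i}$. The operator $s_{{\bf k}i}$ lowers this number at $({\bf k},i)$ and raises it at $({\bf k+Q},i)$. Correlations between different $s_{{\bf k}i}$ therefore vanish, and the $n$th moment of ${\cal S}_{ij}$ is exactly

$$
\frac{\delta_{ij}}{4N}\sum_{\bf k}\langle s_{{\bf k}i}^\dagger\,{\cal L}^ns_{{\bf k}i}\rangle .\tag{17}
$$

Up to terms of norm $O(1/N)$, averages commute with one another and with site operators. To the same accuracy, ${\cal L}$ acts on a site operator as the commutator with $h_{\bf k}+h_{\bf k+Q}$, with $\hat\Delta_i$ in place of $\Delta_i$. Expression (17) is thus the expectation of a polynomial in averages, up to $O(1/N)$.

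Suppose a self-adjoint polynomial $W$ in averages has the same value in all minimizing product states. Then $\langle W\rangle$ converges to that value. To see this, add $sNW$ to $H$. By the theorem quoted above, the limiting free energy is differentiable at $s=0$, with that value as its derivative. Concavity in $s$ makes the finite volume derivatives converge to it.

Evaluate our polynomial in a minimizing state. The commutator of $H$ with any average has value zero there, because each Gibbs state commutes with its own Hamiltonian. By the Leibniz rule, further commutators always leave such a factor. The only surviving terms are those in which ${\cal L}$ acts on the site operator every time. They give the $n$th moment of Eq. (5), which is independent of the phase of $\Delta$. All moments therefore converge. The limiting measure has compact support and is determined by its moments, so Eq. (5) follows.

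The same conservation law settles the dependence on momentum transfer perpendicular to the planes. It gives ${\cal S}_{12}=0$ at every size and temperature, so the even and odd channels are identical. The observed bilayer modulation cannot come from Eq. (1). It requires additional terms, as Ref. [3] anticipated.

In conclusion, the interlayer tunneling model does have a neutron peak that appears with superconductivity, but it is not the mean field peak. The exact peak comes from a saddle point created by the interactions. It diverges only when tunneling dominates the in-plane pair field, and it fades at $T_c$ without collapsing in energy. These are statements about the model, and we have not fitted YBCO. The singularities are sharp because Eq. (1) contains no scattering between blocks, and $c$-axis measurements weigh against tunneling as the main pairing mechanism in single-layer compounds [14].

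---

[1] S. Chakravarty, A. Sudbø, P. W. Anderson, and S. Strong, Science **261**, 337 (1993).

[2] H. F. Fong *et al.*, Phys. Rev. Lett. **75**, 316 (1995); Phys. Rev. B **54**, 6708 (1996).

[3] L. Yin, S. Chakravarty, and P. W. Anderson, cond-mat/9606139; Phys. Rev. Lett. **78**, 3559 (1997).

[4] D. Z. Liu, Y. Zha, and K. Levin, Phys. Rev. Lett. **75**, 4130 (1995); A. J. Millis and H. Monien, cond-mat/9606008. For a review see M. Eschrig, Adv. Phys. **55**, 47 (2006).

[5] E. Demler and S.-C. Zhang, Phys. Rev. Lett. **75**, 4126 (1995).

[6] I. I. Mazin and V. M. Yakovenko, Phys. Rev. Lett. **75**, 4134 (1995).

[7] V. N. Muthukumar and G. Baskaran, cond-mat/9403078.

[8] P. W. Anderson, J. Phys. Condens. Matter **8**, 10083 (1996).

[9] S. K. Sarker and P. W. Anderson, cond-mat/9704123.

[10] J.-J. Miao and C. Ding, arXiv:2611.33803.

[11] Y. Hatsugai and M. Kohmoto, J. Phys. Soc. Jpn. **61**, 2056 (1992); S. Mohamadi and J. Abouie, arXiv:2605.25231.

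[12] G. A. Raggio and R. F. Werner, Helv. Phys. Acta **64**, 633 (1991).

[13] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981), Proposition 2.2.

[14] K. A. Moler *et al.*, Science **279**, 1193 (1998); A. A. Tsvetkov *et al.*, Nature **395**, 360 (1998).
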